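\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\lk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\lu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GC}{G^{\mathbb C}}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Asymptotic Types of Orbits of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
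\maketitle

\begin{abstract}
Jablonski proved that an orbit of a real reductive group is distinguished exactly when its complexification is, and that the moment map flow then carries it to one $K$-orbit. We refine both statements and extend them to all orbits, on projective space or on any compact K\"ahler manifold. Lifted to the group, every trajectory has the form
$$(1+o(1))\exp(-t\lambda_0-(\log t)\lambda_1-(\log\log t)\lambda_2-\cdots)\,g_\infty ,$$
with finitely many terms. This was known for complex groups on projective varieties, up to a bounded error. Along an orbit, the limit point and the $\lambda_j$ together fill out one $K$-orbit. Real orbits with the same complexification have the same $\lambda_j$, up to $K$. The distance to the limit point is either exponentially small or asymptotic to $|\lambda_1|\sqrt{2/t}$.

For rational representations we also show that the lifted trajectories lie in every maximal Hardy field. As an application we obtain the asymptotics of the Ricci flow on all nilpotent Lie groups.
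\end{abstract}

\section{Introduction}

The moment map turns questions about orbits into questions about a gradient flow. Its zeros detect closed orbits \cite{KN,RS}, and the critical points of its norm squared organize the null cone \cite{Ki,Ness,HSS}. An orbit containing such a critical point is called \emph{distinguished}. For rational representations, Jablonski proved that a real orbit is distinguished exactly when its complexification is \cite[Theorem 4.7]{J}. He also proved that the flow takes a distinguished orbit to one orbit of the maximal compact subgroup \cite[Theorems 5.1, 5.2]{J}. We attach a finer invariant to every orbit and prove both statements for it.

Let $G=K\exp\p$ be a real reductive group acting on a compact K\"ahler manifold $Z$, with moment map $m:Z\to\p$. The precise setting is given in Section 2; it includes complex groups and all the actions considered in \cite{J}. The flow of $-\frac14\grad|m|^2$ is $\varphi_t(x)=g_x(t)x$, where $g_x$ is the solution of
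\begin{equation}\label{flow}
\dot g g^{-1}=-m(gx)
\end{equation}
with $g_x(0)=1$. Put $\ell_0(t)=t$ and $\ell_{j+1}=\log\ell_j$. We prove the following.

\begin{thm}\label{A}
Let $x\in Z$ and $z=\lim\varphi_t(x)$. There are a unique $r\ge0$ and unique commuting $\lambda_0,\dots,\lambda_r\in\p$, with $\lambda_1,\dots,\lambda_r\neq0$, such that for some $g_\infty\in G$
$$g_x(t)=b(t)\exp\Big(-\sum_{j=0}^r\ell_j(t)\lambda_j\Big)g_\infty,\qquad b(t)\to1 .$$
The $\lambda_j$ are mutually orthogonal, $\lambda_0=m(z)$, and $\dot b=O(\dot\ell_re^{-c\ell_r})$ for some $c>0$. Moreover,
$$\dist(\varphi_t(x),z)=O(e^{-ct})\ \text{ if } r=0,\qquad \dist(\varphi_t(x),z)\sim|\lambda_1|\sqrt{2/t}\ \text{ if } r\ge1 .$$
\end{thm}

Write $\tau(x)=(z;\lambda_0,\dots,\lambda_r)$. We call $r$ the \emph{depth} of $x$, and the $K$-conjugacy class of $(\lambda_0,\dots,\lambda_r)$ its \emph{type}.

\begin{thm}\label{B}
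For every $x\in Z$ we have $\tau(G\cdot x)=K\cdot\tau(x)$. If $g,g'$ are any two solutions of \eqref{flow}, then $g(t)g'(t)^{-1}$ converges in $G$. The following are equivalent:
\begin{quote}
(i) $G\cdot x$ is distinguished;\quad (ii) $z\in G\cdot x$;\quad (iii) $r=0$ and $\dim G\cdot z=\dim G\cdot x$.
\end{quote}
\end{thm}

\begin{thm}\label{C}
Let $G$ be a real form of $\GC$ and let $Z_\R\subseteq Z$ be a real locus (Definition \ref{real}), for instance $\mathbb PV\subseteq\mathbb{CP}(V^\C)$. For $x\in Z_\R$, the groups $G$ and $\GC$ define the same $\tau(x)$, and all $G$-orbits in $\GC\cdot x\cap Z_\R$ have the same type. The orbit $G\cdot x$ is distinguished if and only if $\GC\cdot x$ is.
\end{thm}

\begin{thm}\label{D}
For a rational representation, the matrix entries of $g_x(t)$ belong to every maximal Hardy field. In particular, a polynomial in these entries, with coefficients in an arbitrary Hardy field, is eventually monotone.
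\end{thm}

The three theorems of \cite{J} are contained in Theorems \ref{B} and \ref{C}. The uniqueness of the limit point $z$ up to $K$ on an arbitrary orbit was already known. See Chen--Sun \cite{CS} and \cite{GRS} for complex groups, and Biliotti--Windare \cite{BW} for real groups. Upper bounds for the rate of convergence go back to Neeman \cite{Nee} and Woodward \cite{W}.

Iterated logarithms were discovered for quiver representations by Haiden--Katzarkov--Kontsevich--Pandit \cite{HKKP}. Ib\'a\~nez N\'u\~nez \cite{IN} conjectured their form for complex reductive groups, and Lam \cite[Theorems 1.3--1.5]{Lam} proved the conjecture. Lam's is the closest earlier result. For a complex group acting on a projective variety, it determines the trajectory in the symmetric space up to a bounded error, and it identifies the coefficients with the iterated balanced filtration of \cite{IN}. Theorem \ref{A} replaces the bounded error by a limit, with a rate, taken in $G$ itself. It allows real groups and assumes no algebraicity. As in \cite{CS,HKKP,Lam}, we pass to a slice and to logarithmic time. To obtain a limit, we carry the actual trajectory through the recursion, including its component in $K$. A related length estimate, for subspaces transported by the flow, appears in \cite[Appendix A]{GRF}.

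Theorem \ref{D} concerns all the terms beyond the leading one. The recent preprint \cite{NO} proves non-oscillation for analytic gradient trajectories, which implies that the coordinates of $\varphi_t(x)$ lie in \emph{some} Hardy field. Lying in every maximal Hardy field is a stronger property. For example, each solution of $\ddot y+y=e^{t^2}$ lies in a Hardy field, but no two lie in the same one \cite{Bo}. Our proof is independent of \cite{NO}. It uses the work of Aschenbrenner--van den Dries--van der Hoeven \cite{ADH1,ADH2}.

In Section 7 we apply these results to left-invariant metrics on nilpotent Lie groups.

\section{Notation and Technical Preliminaries}

All estimates refer to $t\to\infty$. The letter $c$ denotes a small positive constant, which may be decreased in the course of a proof.

\subsection*{Cartan decompositions}

Let $U$ be a compact Lie group. We realize $U^\C$ as a closed matrix group in which $U$ is unitary, so that $\q=i\lu$ consists of Hermitian matrices. Fix an $\Ad U$-invariant inner product on $\lu$, and extend it to $\lu\oplus\q$ so that $\lu\perp\q$ and $i$ is an isometry. Then $\ad X$ is symmetric for $X\in\q$.

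As in \cite{HSS,BW}, a \emph{real reductive group} is a closed subgroup $G\subseteq U^\C$ such that $(k,\xi)\mapsto ke^\xi$ is a diffeomorphism $K\times\p\to G$, where $K=G\cap U$ and $\p=\g\cap\q$. The case $G=U^\C$ is allowed. For a curve $\xi$ in $\p$, the $\p$-component of $\frac{d}{dt}(e^\xi)e^{-\xi}$ is $S(\xi)\dot\xi$, where
$$S(\xi)=\frac{\sinh\ad\xi}{\ad\xi}$$
is a positive definite symmetric operator on $\p$.

\subsection*{Moment maps}

Let $U^\C$ act holomorphically on a compact K\"ahler manifold $Z$, with $U$ acting isometrically. Write $X\cdot y$ for the infinitesimal action. We assume there is a $U$-equivariant moment map $\mu:Z\to\q$, normalized by $\grad\langle\mu,X\rangle(y)=2X\cdot y$ for $X\in\q$. The moment map $m$ of $G$ is the orthogonal projection of $\mu$ to $\p$. Then $\grad|m|^2(y)=4m(y)\cdot y$. For $X,\xi\in\p$ and $Y\in\lk$, the normalization and equivariance give
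\begin{align}
2\langle X\cdot y,Y\cdot y\rangle&=\langle[Y,m(y)],X\rangle,\label{equiv}\\
\langle m(e^\xi y)-m(y),\xi\rangle&=2\int_0^1|\xi\cdot e^{s\xi}y|^2\,ds.\label{convex}
\end{align}
The derivative of $\xi\mapsto m(e^\xi y)$ at $0$ is the symmetric operator $A_y\ge0$ given by $\langle A_y\xi,X\rangle=2\langle\xi\cdot y,X\cdot y\rangle$.

For a linear action, define $\tilde m(v)\in\p$ by $\langle\tilde m(v),X\rangle=\langle Xv,v\rangle$. The moment map on projective space is $m[v]=\tilde m(v)/|v|^2$. By a \emph{rational representation} we mean the setting of \cite[Section 2]{J}: $G$ has finite index in a real algebraic reductive group and acts rationally on a real vector space $V$, with inner products chosen as there. We then take $Z=\mathbb{CP}(V^\C)$, in which $\mathbb PV$ embeds isometrically. A complex representation is covered by regarding it as a real one.

We use two known facts.
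\begin{enumerate}
\item[(L)] For $f=\frac14|m|^2$ and $f_0\in\R$ there is $\theta\in[\frac12,1)$ such that $|f-f_0|^\theta\le C|\grad f|$ wherever $|f-f_0|$ is small. This is the {\L}ojasiewicz inequality; see \cite{Le,BW}.
\item[(N)] For a linear action, the null cone $\{v:0\in\overline{G\cdot v}\}$ is closed, and $\tilde m$ vanishes on it only at $0$ \cite[Theorem 1.1]{BL}. Hence $|m[v]|$ has a positive lower bound on it.
\end{enumerate}

\section{Comparison of Real and Complex Orbits}

\begin{defin}\label{real}
We call $G$ a real form of $\GC:=U^\C$ if $\lu=\lk\oplus i\p$ and $U=KU_0$, where $U_0$ is the identity component. A real locus is a closed $G$-invariant set $Z_\R\subseteq Z$ on which $\mu=m$.
\end{defin}

By \cite[Lemmas 2.5, 2.6]{J}, $\mathbb PV$ is a real locus in $\mathbb{CP}(V^\C)$. In this section $G$ is a real form.

\begin{lemma}\label{dim}
For $y\in Z_\R$ we have $\dim_\R\GC\cdot y=2\dim_\R G\cdot y$.
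\end{lemma}

\begin{proof}
Let $J$ be the complex structure. For $Y\in\lk$ the function $\langle\mu,iY\rangle$ vanishes on $G\cdot y$, so $J(\lk\cdot y)\perp\g\cdot y$. For $X,X'\in\p$, equation \eqref{equiv} for $\GC$ gives
$$2\langle X\cdot y,J(X'\cdot y)\rangle=\langle i[X',\mu(y)],X\rangle=0,$$
because $[X',\mu(y)]\in\lk$. Since $J$ is skew, $\g\cdot y\perp J(\g\cdot y)$.
\end{proof}

\begin{lemma}\label{conj}
Two commuting tuples $(\lambda_j)$, $(\lambda_j')$ in $\p$ that are conjugate under $U$ are conjugate under $K$.
\end{lemma}

\begin{proof}
We may assume they are conjugate under $U_0$. After conjugating each by $K_0$, both lie in one maximal abelian $\mathfrak a\subseteq\p$, and the elements $\sum\delta^j\lambda_j$ and $\sum\delta^j\lambda_j'$ lie in one closed Weyl chamber of $\mathfrak a$ for all small $\delta>0$. With compatible orderings of the roots, this chamber lies in a closed Weyl chamber of a maximal abelian subspace of $\q$. The latter meets each $U_0$-orbit once. So the two polynomials in $\delta$ agree.
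\end{proof}

\section{Critical Points and Distinguished Orbits}

Fix a critical point $z$ and put $\beta=m(z)$, so that $\beta\cdot z=0$. Decompose $\g=\n_-\oplus\fl\oplus\n_+$ by the sign of the eigenvalues of $\ad\beta$. Let $\s=\lk_z\oplus\p_z$, where the subscript denotes the elements vanishing at $z$. By \eqref{equiv}, $\s\subseteq\fl$ and $(\fl\cap\lk)\cdot z\perp\p\cdot z$. Thus $\s$ is the isotropy algebra of $z$ in $\fl$.

We have $\s=\h\oplus\R\beta$, where $\h=\s\cap\beta^\perp$ is an ideal. The corresponding connected group $H=(K_z)_0\exp(\h\cap\p)$ is a real reductive subgroup of $(U_z)^\C$ and centralizes $\beta$. It acts linearly on $T=T_zZ$, and hence on $\mathbb{CP}(T)$, with moment maps $\tilde m_H$ and $m_H$. Decompose $T=T_-\oplus T_0\oplus T_+$ by the sign of the eigenvalues of $\beta$. Then $\fl\cdot z\subseteq T_0$ and $\n_\pm\cdot z\subseteq T_\pm$. The real orthogonal complement $N'$ of $\g\cdot z$ in $T$ is $\s$-invariant, and so is $N=N'\cap T_0$.

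By Cartan's linearization theorem, there is a $U_z$-equivariant holomorphic chart, with derivative the identity, from a neighborhood of $z$ to a ball in $T$. We work in this chart. The vector fields of $\s\subseteq(\lu_z)^\C$ are linear in it.

\begin{lemma}\label{local}
The following hold near $0\in T$.
\begin{enumerate}
\item[(a)] For $Y\in\fl$ we have $(Y\cdot y)_\pm=O(|Y||y_\pm|)$ and $(Y\cdot(y_0+y_+))_0=Y\cdot y_0$. The vector fields of $\n_+$ are tangent to $T_+$.
\item[(b)] $m$ maps $T_0$ into $\fl$. The function $q(n)=m(n)-\beta$ on $N$ satisfies $q(0)=0$ and $dq_0=0$. Its $\s$-component is $\tilde m_H(n)+O(|n|^3)$.
\item[(c)] $A_z$ has kernel $\p\cap\s$ and preserves $\p\cap\fl^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose linear coordinates diagonalizing $\beta$. If $[\beta,Y]=\alpha Y$, the component of weight $\alpha'$ of the vector field $Y$ is a power series in monomials of weight $\alpha'-\alpha$. This gives (a).

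For $y\in T_0$ we have $\beta\cdot y=0$, so $[\beta,m(y)]=0$ by \eqref{equiv}. Since $N\perp\p\cdot z$, the derivative $dm_z$ vanishes on $N$. For $X\in\p_z$, the differential of $\langle m,X\rangle$ at $n$ is $2\langle Xn,\cdot\rangle+O(|n|^2)$. Hence $\langle q(n),X\rangle=\langle Xn,n\rangle+O(|n|^3)$, which proves (b) because $\beta n=0$. Part (c) follows from the formula for $A_z$ and from $\fl\cdot z\perp\fl^\perp\cdot z$.
\end{proof}

\begin{lemma}\label{dist}
If $e^{-t\beta}y\to z$ and $\dim G\cdot y=\dim G\cdot z$, then $z\in G\cdot y$.
\end{lemma}

\begin{proof}
For large $t$, the point $e^{-t\beta}y$ lies in $T_+$. The map $(\eta,n)\mapsto e^\eta n$ from $\n_+\times(N'\cap T_+)$ to $T_+$ is a submersion at the origin. So $G\cdot y$ contains an arbitrarily small $n\in N'\cap T_+$. The space $\g\cdot n$ then maps onto $T/N'\cong\g\cdot z$, and the kernel contains $\beta n$. Equality of dimensions forces $\beta n=0$, that is, $n=0$.
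\end{proof}

\section{Proofs of Main Theorems}

We first deduce Theorems \ref{B} and \ref{C}, and the uniqueness in Theorem \ref{A}, from the existence statement in Theorem \ref{A}. For a commuting tuple $(\lambda_j)$ in $\p$, padded by zeros if necessary, put $a(t)=\exp(-\sum\ell_j(t)\lambda_j)$.

\begin{lemma}\label{unique}
Let $a,a'$ correspond to $(\lambda_j),(\lambda'_j)$, and let $\gamma\in G$. If $a\gamma a'^{-1}$ stays in a compact subset of $G$, then it converges to some $\gamma_0\in G$, and $\Ad(\gamma_0)\lambda_j'=\lambda_j$ for all $j$.
\end{lemma}

\begin{proof}
The operators $B\mapsto\lambda_jB-B\lambda_j'$ on matrices are commuting and self-adjoint. On the joint eigenspace with eigenvalues $(\alpha_j)$, the map $B\mapsto aBa'^{-1}$ is multiplication by $\exp(-\sum\alpha_j\ell_j)$. This tends to $0$ or $\infty$ unless all $\alpha_j$ vanish. So $a\gamma a'^{-1}$ converges to the component of $\gamma$ in the joint kernel.
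\end{proof}

Two expansions of the same $g_x$ give $\gamma_0=1$. This proves the uniqueness in Theorem \ref{A}.

\begin{proof}[\bf Proof of Theorem \ref{B}]
Let $g,g'$ solve \eqref{flow}, and put $y=g(0)x$ and $y'=g'(0)x$. Then $g(t)=g_y(t)g(0)$ and $g'(t)=g_{y'}(t)g'(0)$. Write $g=ke^\xi g'$. Differentiating gives
$$k^{-1}\dot k+\tfrac{d}{dt}(e^\xi)e^{-\xi}=\Ad(e^\xi)m(g'x)-m(e^\xi g'x).$$
Pairing with $\xi$ and using \eqref{convex}, we get $\langle\dot\xi,\xi\rangle\le0$; this is the familiar contraction property \cite{CS}. Thus $gg'^{-1}$ stays in a compact set. By Theorem \ref{A} and Lemma \ref{unique} it converges to some $\gamma_0=k_0e^{\xi_0}$, and $\gamma_0$ carries $\tau(y')=(z';\lambda_j')$ to $\tau(y)$.

Both $\lambda_j'$ and $\gamma_0\lambda_j'\gamma_0^{-1}$ are Hermitian, so $\gamma_0^*\gamma_0=e^{2\xi_0}$ commutes with $\lambda_j'$. Hence $\Ad(\gamma_0)\lambda_j'=\Ad(k_0)\lambda_j'$. For $j=0$ this says $m(e^{\xi_0}z')=m(z')$, so $\xi_0\cdot z'=0$ by \eqref{convex}. Therefore $\tau(y)=k_0\tau(y')$. Since $\tau$ is $K$-equivariant, $\tau(G\cdot x)=K\cdot\tau(x)$.

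A critical point $y$ has $g_y(t)=e^{-tm(y)}$ and $\tau(y)=(y;m(y))$. So (i) implies (ii) and (iii). The limit $z$ is critical, so (ii) implies (i). If $r=0$, then $e^{-t\lambda_0}g_\infty x\to z$. So (iii) implies (ii) by Lemma \ref{dist}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
Since $\mu=m$ on $G\cdot x$, the curve $g_x$ also solves \eqref{flow} for $\GC$. By uniqueness, the two groups define the same $\tau(x)$. The statement about types follows from Theorem \ref{B} for $\GC$ and Lemma \ref{conj}. Finally $z\in Z_\R$, so by Lemma \ref{dim} condition (iii) of Theorem \ref{B} is the same for $G$ and $\GC$.
\end{proof}

It remains to prove existence in Theorem \ref{A}. The induction requires a larger class of curves.

\begin{defin}
An almost trajectory for $x$ is a $C^1$ curve $g$ in $G$, defined for large $t$, with $\dot gg^{-1}=-m(gx)+O(e^{-ct})$. The error may take values anywhere in $\g$.
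\end{defin}

\begin{lemma}
For an almost trajectory, $g(t)x$ converges to a critical point.
\end{lemma}

\begin{proof}
This is the perturbed {\L}ojasiewicz argument, cf.\ \cite{HT}. Let $f=\frac14|m|^2$ and $v=|\grad f(gx)|+e^{-ct}$. The curve $gx$ has speed $O(v)$. For large $C$, the function $E=f(gx)+Ce^{-2ct}$ satisfies $\dot E\le-v^2/4$. Let $f_0$ be its limit. By (L), $(E-f_0)^\theta=O(v)$. Hence $v$ is at most a constant times $-\frac{d}{dt}(E-f_0)^{1-\theta}$, and so it is integrable.
\end{proof}

Let $z$ be this limit. We use the notation of Section 4.

\begin{prop}\label{reduce}
An almost trajectory can be written $g=b\,e^{-t\beta}h\,g_1$, with $b(t)\to1$, $h(t)\in H$ and $g_1\in G$, so that one of the following holds.
\begin{enumerate}
\item[(a)] $h=1$, and $\dot b$ and $\dist(gx,z)$ are $O(e^{-ct})$.
\item[(b)] There is $n_0\in N$ such that $n=hn_0$ satisfies $|n|^2\asymp1/t$ and $\dist(gx,z)=|n|+O(1/t)$. Each of
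$$\dot b,\qquad \dot hh^{-1}+\tilde m_H(n),\qquad |m(gx)|^2-|\beta|^2$$
is $O(t^{-3/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $\fl$.} We have $\dot gg^{-1}=-\beta+e(t)$ with $e(t)\to0$. For a small curve $\zeta$ in $\fl^\perp$, the right logarithmic derivative of $e^{-\zeta}g$ lies in $\fl$ exactly when
$$\dot\zeta=-[\beta,\zeta]+Q(\zeta,e(t)),$$
where $Q$ is smooth, $Q(0,0)=0$ and $D_\zeta Q(0,0)=0$. The operator $\ad\beta$ is symmetric and invertible on $\fl^\perp$. Integrate the $\n_+$-component from a late initial time, and the $\n_-$-component from $\infty$. The resulting integral equation is a contraction on small continuous functions tending to $0$. So there is a solution with $\zeta,\dot\zeta\to0$. Thus $g=e^\zeta l\,g_1$, where $l$ is a curve in the connected group with Lie algebra $\fl$ and $\dot ll^{-1}\to-\beta$.

The curve $y=lg_1x$ tends to $0\in T$. By Lemma \ref{local}(a), $\dot y_\pm=-\beta y_\pm+o(|y_\pm|)$. Hence $y_-=0$ and $y_+=O(e^{-ct})$. The same lemma then gives $\dot y_0=(\dot ll^{-1})\cdot y_0$.

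\emph{Step 2: reduction to $\s$.} The map $(\eta,n)\mapsto e^\eta n$ from $(\fl\cap\s^\perp)\times N$ to $T_0$ is a local diffeomorphism. Write $y_0=e^\eta n$ with $\eta,n\to0$. If $Y\in\fl$ is the right logarithmic derivative of $e^{-\eta}l$, then $Y\cdot n=\dot n\in N$. For small $n$ this forces $Y\in\s$.

Next factor $e^\zeta e^\eta=e^\kappa e^\xi e^{Y'}$, where $\kappa\in\lk\cap\s^\perp$, $\xi\in\p\cap\s^\perp$ and $Y'\in\s$ all tend to $0$. Put $k=e^\kappa$. After replacing $n$ by $e^{Y'}n$ and changing $g_1$, we have
$$g=k\,e^\xi e^{(\sigma-t)\beta}h\,g_1,\qquad n=hn_0\to0,\qquad\dist(gx,ke^\xi n)=O(e^{-ct}).$$
Here $h(t)\in H$ acts linearly on $N$, and $\sigma(t)\in\R$; we take $\sigma=0$ if $\beta=0$.

\emph{Step 3: the equations.} Put $W=\dot\sigma\beta+\dot hh^{-1}\in\s$ and $A=A_z$. The equation for $g$ becomes
\begin{equation}\label{master}
k^{-1}\dot k+\tfrac{d}{dt}(e^\xi)e^{-\xi}+\Ad(e^\xi)W=\Ad(e^\xi)\beta-m(e^\xi n)+O(e^{-ct}).
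\end{equation}
The left side is the image of the orthogonal sum $\dot\kappa+\dot\xi+W$ under an operator tending to the identity. Hence
\begin{equation}\label{crude}
|\dot\kappa|+|\dot\xi|+|W|=O(|\xi|+|n|^2+e^{-ct}).
\end{equation}

Let $\xi'$ be the $\fl^\perp$-component of $\xi$. Apart from the error term, the $(\p\cap\fl^\perp)$-component of \eqref{master} is a smooth function of $(\xi,\dot\xi,W,n)$. By Lemma \ref{local}, it vanishes when $\xi'=\dot\xi'=0$, and its linear part is $\dot\xi'+A\xi'$. So $\dot\xi'=-A\xi'+o(|\xi'|)+O(e^{-ct})$. As $A$ is positive definite on $\p\cap\s^\perp$, we get $\xi'=O(e^{-ct})$.

It follows that $\Ad(e^\xi)\beta=\beta+O(e^{-ct})$. The $\lk$-component of \eqref{master}, together with \eqref{crude}, now gives
\begin{equation}\label{kpart}
|\dot\kappa|+|W_\lk|=O(|\xi|^2+|\xi||n|^2+e^{-ct}).
\end{equation}
Put $R=|\xi|^2+|\xi||n|+|n|^3+e^{-ct}$. Then $m(e^\xi n)=\beta+A\xi+q(n)+O(R)$. Let $q^\perp$ be the $\s^\perp$-component of $q$. The $\p$-component of \eqref{master}, with \eqref{kpart} and Lemma \ref{local}, gives
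\begin{equation}\label{ppart}
\dot\xi=-A\xi-q^\perp(n)+O(R),\qquad\dot hh^{-1}=-\tilde m_H(n)+O(R),\qquad\dot\sigma=O(R).
\end{equation}
Since $A\beta=0$ and $\langle q(n),\beta\rangle=O(|n|^3)$, we also have $|m(gx)|^2=|\beta|^2+O(R)$.

\emph{Step 4: the rates.} Suppose $n_0=0$. Then $\xi=O(e^{-ct})$ by \eqref{ppart}, and all terms of \eqref{crude} are $O(e^{-ct})$. So $\sigma$ and $h$ converge. Absorbing their limits into $g_1$ gives (a).

Suppose $n_0\ne0$, and put $\rho=|n|^2$. By \eqref{ppart},
\begin{equation}\label{rho}
\dot\rho=-2|m_H[n]|^2\rho^2+O(R\rho).
\end{equation}
In particular $\dot\rho=o(\rho)$, so $e^{-ct}=o(\rho^2)$. The first equation of \eqref{ppart} gives $\frac{d}{dt}(|\xi|/\rho)\le-c|\xi|/\rho+C$ wherever $\xi\neq0$. Thus $\xi=O(\rho)$ and $R=O(\rho^{3/2})$. As $hn_0\to0$, the curve $n$ lies in the null cone of $H$. By (N) and \eqref{rho}, $-\dot\rho\asymp\rho^2$. Hence $\rho\asymp1/t$ and $R=O(t^{-3/2})$.

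By \eqref{kpart}, $\dot\kappa=O(t^{-2})$. So $\kappa$ and $\xi$ are $O(1/t)$, which gives the formula for $\dist(gx,z)$. The curve $\omega=A\xi+q^\perp(n)$ in $\p\cap\s^\perp$ satisfies $\dot\omega=-A\omega+O(t^{-3/2})$. Hence $\omega$ and $\dot\xi$ are $O(t^{-3/2})$. We obtain (b) with $b=ke^\xi e^{(\sigma-\sigma(\infty))\beta}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Put $\chi_r=\dot\ell_re^{-c\ell_r}$, where $c\le\frac12$. This function is integrable, and $t\chi_r(t)=\chi_{r-1}(\log t)$. We prove the existence statement for all almost trajectories, together with the estimate
$$|m(gx)|^2=|\lambda_0|^2+O(\chi_r).$$

In case (a) of Proposition \ref{reduce} we take $r=0$. In case (b), define a new time $s$ by $\dot s=\rho=|n|^2$. Then $s\asymp\log t$, and
$$\frac{dh}{ds}h^{-1}=-m_H[n]+O(t^{-1/2})=-m_H[n]+O(e^{-cs}).$$
So $h$ is an almost trajectory for $H$ acting on $\mathbb{CP}(T)$. By (N), the limit of its moment map is nonzero. We show that the assertion for $h$ implies the assertion for $g$. Since $\dim H<\dim G$ when $\beta\ne0$, induction on the dimension then settles all cases with $\beta\neq0$. One more application settles the case $\beta=0$.

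Suppose, then, that $h=b'(s)a'(s)h_\infty$, with tuple $\lambda_0',\dots,\lambda'_{r-1}\in\h\cap\p$. Put
$$\alpha=2|\lambda_0'|^2>0,\qquad\lambda_0=\beta,\qquad\lambda_1=\lambda_0'/\alpha,\qquad\lambda_{j+1}=\lambda_j'\quad(1\le j<r).$$
These elements commute and are mutually orthogonal.

Since $s\asymp\log t$, we have $\chi_{r-1}(s)=O(t\chi_r(t))$, with a smaller $c$ on the right if $r=1$. By \eqref{rho} and the estimate for $|m_H|^2$,
$$\tfrac{d}{dt}\rho^{-1}=\alpha+O(t\chi_r).$$
The function $t\chi_r$ equals $t^{-c}$ if $r=1$ and is slowly varying if $r\ge2$. In both cases its integral is $O(t^2\chi_r)$. Therefore
\begin{equation}\label{sdot}
\dot s=\rho=\frac1{\alpha t}+O(\chi_r).
\end{equation}
As $1/\alpha=2|\lambda_1|^2$, this gives $\dist(gx,z)\sim|\lambda_1|\sqrt{2/t}$.

Put $d_0=s-\ell_1(t)/\alpha$, and $d_j=\ell_j(s)-\ell_{j+1}(t)$ for $1\le j<r$. Then
$$d_1=\log(1/\alpha+d_0/\ell_1),\qquad d_j=\log(1+d_{j-1}/\ell_j)\quad(j\ge2).$$
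We have $\dot d_0=O(\chi_r)$ by \eqref{sdot}. Also $\frac{d}{dt}(1/\ell_j)=-\dot\ell_{j+1}e^{-\ell_{j+1}}=O(\chi_r)$ for $j<r$. By induction on $j$, each $d_j$ has derivative $O(\chi_r)$. So $D=-\sum d_j\lambda_j'$ has a limit $D_\infty$. Since $H$ centralizes $\beta$,
$$g=\big(b\,b'(s)\,e^{D-D_\infty}\big)\,a(t)\,\big(e^{D_\infty}h_\infty g_1\big).$$
The first bracket tends to $1$. Its derivative is $O(\chi_r)$, because $t^{-3/2}$ and $\dot s\chi_{r-1}(s)$ are. The estimate for $|m(gx)|^2$ follows from Proposition \ref{reduce}(b).
\end{proof}

\textit{Remark.} The $\lambda_j$ commute and are orthogonal, so the depth is at most the real rank of $G$. This bound is attained. Let $(\R_{>0})^r$ act on an orthonormal basis $v_0,\dots,v_r$, with weight $\frac12(e_1+\dots+e_j)$ on $v_j$, and take $x=[v_0+\dots+v_r]$. At stage $j$ of the recursion the limit is $[v_j]$, and $\h$ is spanned by $e_{j+1},\dots,e_r$. One obtains $\lambda_0=0$ and $\lambda_j=e_j$ for $j\ge1$.

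\section{Trajectories and Hardy Fields}

Here we prove Theorem \ref{D}. After adding a faithful summand to $V$, we may assume that $G$ is a semialgebraic subgroup of $GL(V)$.

A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. Its elements are eventually monotone. We write $f\preceq g$ for $f=O(g)$, and $w^\dagger=\dot w/w$. Fix a maximal Hardy field $\HH$, and call a curve of vectors or matrices \emph{tame} if its entries lie in $\HH$. A bounded tame curve has integrable derivative.

We need the following results. In them, an $H$-field is an ordered differential field with a relation $\preceq$, subject to the axioms of \cite[Section 10.5]{ADH1}.
\begin{enumerate}
\item[(H1)] $\HH$ contains $\R$, is real closed, and is closed under $\exp$, $\log$ and integration. It contains every germ solving $\dot y=Q(y)$ with $Q\in\HH[y]$ \cite{Ro}. Applying this to $\tan\frac12(f-f(\infty))$ shows that $e^{if}\in\HH[i]$ for bounded $f\in\HH$.
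\item[(H2)] Every monic linear differential operator over $\HH[i]$ is a product of operators of order one \cite[Introduction]{ADH2}.
\item[(H3)] Consider a finite system of relations $=,\ne,\le,<,\preceq,\not\preceq$ between differential polynomials over $\HH$. If it has a solution in an $H$-field extension of $\HH$, then it has one in $\HH$. Indeed, $\HH$ is $H$-closed \cite{ADH2}, and such fields are existentially closed \cite[Section 16.2]{ADH1}.
\item[(H4)] $\HH$ has an $H$-field extension $\widehat\HH$, with the same value group and residue field, in which every nested family of balls $\{y:y-y_0\preceq w\}$ has a common point \cite[11.4.10, 10.5.8]{ADH1}. Being henselian, with real closed residue field and divisible value group, $\widehat\HH$ is real closed.
\end{enumerate}

\begin{lemma}\label{linear}
Let $B$ be a tame matrix with $B-B^T$ integrable, and let $f$ be a tame vector. Then every solution of $\dot y+By=f$ is tame.
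\end{lemma}

\begin{proof}
By (H2) and the cyclic vector theorem, $\frac d{dt}+B$ preserves a full flag over $\HH[i]$. The Gram--Schmidt process gives a unitary matrix $Q$ over $\HH[i]$ with $Q^*BQ+Q^*\dot Q$ triangular. Since $\dot Q$ is integrable, the diagonal entries have integrable imaginary parts. By (H1), the exponentials of their integrals lie in $\HH[i]$. The triangular system is therefore solved by quadratures within $\HH[i]$.
\end{proof}

\subsection*{The equation near a tame curve}

Write $g=g_x=bag_\infty$ as in Theorem \ref{A}. Put $\phi=\dot\ell_r$, $\epsilon=e^{-c\ell_r}$ and $\Lambda=\sum\dot\ell_j\lambda_j$. The function $\phi\epsilon$ is integrable and $\phi$ is not. In particular, a bounded tame curve has derivative $o(\phi)$.

For a suitable constant $C$, the semialgebraic conditions
$$b_0\in G,\qquad|b_0-1|\le C\epsilon,\qquad|\Ad(b_0)\Lambda-m(b_0ag_\infty x)|\le C\phi\epsilon$$
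are satisfied by $b_0=b(t)$ for all large $t$. Their parameters are tame and $\HH$ is real closed. By Tarski's theorem they have a tame solution $b_0$, and $\dot b_0=O(\phi\epsilon)$ by l'H\^opital's rule. The tame curve $g_0=b_0ag_\infty$ then satisfies
$$e_0:=\dot g_0g_0^{-1}+m(g_0x)=O(\phi\epsilon).$$
Write $g=ke^\xi g_0$. Then $\xi=O(\epsilon)$, and $\dot\xi,\dot k=O(\phi\epsilon)$.

Let $u$ be a tame unit vector spanning $g_0x$. For $p\in G$ put $\Psi(p)=m[pu]+\Ad(p)(e_0-m[u])$; we suppress the dependence on $t$. Equation \eqref{flow} reads
\begin{equation}\label{psi}
k^{-1}\dot k+\tfrac d{dt}(e^\xi)e^{-\xi}+\Psi(e^\xi)=0.
\end{equation}
In particular $\Psi(e^\xi)=O(\phi\epsilon)$. For $\zeta\in\p$ put
$$F(\zeta)=S(\zeta)^{-1}\Psi(e^\zeta)_\p,\qquad E(\zeta)=\dot\zeta+F(\zeta),\qquad M(\zeta)=S(\zeta)^2DF(\zeta).$$
Thus $E(\xi)=0$.

Tame symmetric matrices are orthogonally diagonalizable over $\HH$. In an eigenbasis, the matrix functions above and their derivatives are given by exponentials and divided differences. So if $\zeta$ is tame, then so are $e^\zeta$, $S(\zeta)$, $F(\zeta)$ and $DF(\zeta)$. It suffices to prove that $\xi$ is tame. For then $k^{-1}\dot k$ is tame and integrable by \eqref{psi}, and $k$ is tame by Lemma \ref{linear}.

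We next choose norms adapted to the several time scales of the flow. For $B\in\operatorname{End}V$ put $B^\perp=Bu-\langle Bu,u\rangle u$. Extend the inner product of $\g$ to $\operatorname{End}V$, and define
$$\|B\|_+^2=|B|^2+2\phi^{-1}|B^\perp|^2,\qquad\|f\|_-=\sup_{0\ne Y\in\p}\frac{\langle f,Y\rangle}{\phi\|Y\|_+}\quad(f\in\p).$$
For an operator on $\p$, let $\|\cdot\|$ denote its norm from $\|\cdot\|_+$ to $\|\cdot\|_-$. From now on $A=A_{[u]}$, so that $\langle A\eta,Y\rangle=2\langle\eta^\perp,Y^\perp\rangle$.

\begin{lemma}\label{uniform}
The following hold for large $t$, with constants independent of $t$.
\begin{enumerate}
\item[(a)] On a ball $\|\zeta\|_+<\delta$, the map $F:(\p,\|\cdot\|_+)\to(\p,\|\cdot\|_-)$ is bounded in $C^2$. The operators $S(\zeta)^{\pm1}$ are bounded and Lipschitz in $\zeta$ for either norm, and $\exp$ is bi-Lipschitz for $\|\cdot\|_+$. Moreover $\|DF(0)-A\|=O(\epsilon)$.
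\item[(b)] $\|\xi\|_+=O(\epsilon)$.
\item[(c)] The skew part of $M(\xi)$ is $O(\phi\epsilon)$ in the ordinary norm.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|(BB')^\perp|\le C(|B||B'^\perp|+|B'||B^\perp|)$. Hence $\|BB'\|_+\le C\|B\|_+\|B'\|_+$, and power series can be estimated uniformly in $t$. This proves the statements about $\exp$ and about $S^{\pm1}$ in $\|\cdot\|_+$. Since $S$ is symmetric, the statement in $\|\cdot\|_-$ follows by duality.

Let $p=e^\zeta$, $Y\in\p$ and $Y'=p^{-1}Yp$. Then $\langle m[pu],Y\rangle=\langle Y'u,p^2u\rangle/|pu|^2$ and $\langle\Ad(p)m[u],Y\rangle=\langle Y'u,u\rangle$. Subtracting gives
\begin{equation}\label{key}
\langle\Psi(p),Y\rangle=\frac{\langle(p^{-1}Yp)^\perp,(p^2)^\perp\rangle}{|pu|^2}+\langle\Ad(p)e_0,Y\rangle .
\end{equation}
Since $|\langle B^\perp,B'^\perp\rangle|\le\phi\|B\|_+\|B'\|_+$ and $e_0=O(\phi\epsilon)$, the rest of (a) follows.

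Taking $\zeta=Y=\xi$ in \eqref{key} gives $\langle\xi^\perp,(e^{2\xi})^\perp\rangle=O(\phi\epsilon^2)$. As $(e^{2\xi})^\perp=2\xi^\perp+O(|\xi||\xi^\perp|)$, we get (b).

The derivative of $\Psi$ at $p$ in the direction $Wp$, for $W\in\g$, is
$$A_{[pu]}W_\p-[W_\p,m[pu]]+[W,\Psi(p)].$$
The middle term lies in $\lk$. Varying $\xi$ in the direction $\eta$ corresponds to $W_\p=S(\xi)\eta$. Since $\Psi(e^\xi)=O(\phi\epsilon)$, we find $M(\xi)=S(\xi)A_{[e^\xi u]}S(\xi)+O(\phi\epsilon)$. This proves (c).
\end{proof}

\subsection*{The linearized equation}

Let $e_1,e_2,\dots$ be a tame orthonormal eigenbasis of $A$, with eigenvalues $\nu_i\ge0$, and put $\phi_i=\phi+\nu_i$. A positive $w\in\HH$ is \emph{nonresonant} if $\phi_i\preceq\nu_i+w^\dagger$ for all $i$. Its \emph{signature} is the list of signs of the $\nu_i+w^\dagger$.

\begin{lemma}\label{green}
Let $B(t)$ and $f(t)$ be continuous, with $\|B-A\|\to0$ and $\|f\|_-=O(w)$ for a nonresonant $w$.
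\begin{enumerate}
\item[(a)] The equation $\dot\eta+B\eta=f$ has a solution with $\|\eta\|_+=O(w)$. It is unique if all signs in the signature are negative.
\item[(b)] Let $w'\succeq w$ be nonresonant with the same signature. Then every solution with $\|\eta\|_+=O(w')$ satisfies $\|\eta\|_+=O(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $y_i=\sqrt{\phi_i/\phi}\,\langle\eta,e_i\rangle$ and $f_i=\langle f,e_i\rangle/\sqrt{\phi\phi_i}$, which are orthonormal for $\|\cdot\|_+$ and $\|\cdot\|_-$ respectively. The curves $e_i$ and $\phi/\phi_i$ are bounded and tame, so $\dot e_i=o(\phi)$ and $(\phi/\phi_i)^\dagger=o(\phi_i)$. The equation therefore becomes
\begin{equation}\label{diag}
\dot y_i+\nu_iy_i=\phi_i\big(f_i+(Ry)_i\big),\qquad R(t)\to0.
\end{equation}

Fix a late time $t_0$. Let $t_i=t_0$ if the $i$th sign is positive, and $t_i=\infty$ otherwise. Define
$$(\mathcal G\psi)_i(t)=\int_{t_i}^t\exp\Big(-\int_s^t\nu_i\Big)\phi_i(s)\psi_i(s)\,ds .$$
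The function $w_i=w\exp\int\nu_i$ is monotone and satisfies $\phi_iw_i\le C|\dot w_i|$. It tends to $0$ if the $i$th sign is negative. So $\mathcal G$ is bounded for the norm $\sup_{t\ge t_0}|\psi|/w$, uniformly in large $t_0$.

The solutions of \eqref{diag} that are $O(w)$ are exactly the solutions in this normed space of
$$y=y^0+\mathcal G(f+Ry).$$
Here $y^0_i$ is a constant multiple of $\exp(-\int\nu_i)$ for positive signs, and $y_i^0=0$ for negative signs. For large $t_0$ the right side is a contraction, which gives (a). In (b), the weights $w$ and $w'$ lead to the same integral equation. Uniqueness of the fixed point in the larger space proves the claim.
\end{proof}

\begin{lemma}\label{defect}
Let $w\in\HH$ be positive with $w\to0$. Let $\zeta,\zeta'$ be $C^1$ curves in $\p$ tending to $0$ in $\|\cdot\|_+$, with $\zeta$ tame. If $\|\zeta-\zeta'\|_+$ and $\|E(\zeta')\|_-$ are $O(w)$, then $\|E(\zeta)\|_-=O(w^{1/2})$.
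\end{lemma}

\begin{proof}
Let $y_i=O(w)$ and $E_i\in\HH$ be the coordinates of $\zeta-\zeta'$ and $E(\zeta)$. As in \eqref{diag}, $\dot y_i=\phi_i(E_i+O(w))$. Suppose $E_i\not\preceq w^{1/2}$. Then eventually $\dot y_i$ has constant sign and $|\dot y_i|\ge\phi w^{1/2}$. On the other hand,
$$\tfrac d{dt}w^{3/4}=3w^{1/2}\tfrac d{dt}w^{1/4}=o(\phi w^{1/2}).$$
Integrating from $\infty$ gives $|y_i|\ge w^{3/4}$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{D}]
Let $\I$ be the set of positive $w\in\HH$, tending to $0$, for which some tame $\zeta_w$ in $\p$ satisfies $\|\xi-\zeta_w\|_+=O(w)$. By Lemma \ref{uniform}(b), $\epsilon\in\I$. We improve these approximations by Newton's method and then pass to a limit.

\emph{Step 1: $\I$ is closed under positive powers, and hence under products.} It suffices to show that $w^{3/2}\in\I$ when $w\in\I$ and $w\preceq\epsilon$. Put $\zeta=\zeta_w$.

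By Lemma \ref{uniform}, the $(i,j)$ entry of the skew part of $M(\zeta)$ in the basis $(e_i)$ is $O(\phi\epsilon+w\sqrt{\phi_i\phi_j})$. Let $\Sigma$ be the skew matrix that retains the entries for which $\phi\epsilon\le w\sqrt{\phi_i\phi_j}$ and is zero elsewhere. Then $\|\Sigma\|=O(w)$, and $M(\zeta)-\Sigma$ has integrable skew part. The tame operator
$$B=S(\zeta)^{-2}(M(\zeta)-\Sigma)$$
satisfies $\|B-DF(\zeta)\|=O(w)$. The substitution $y=S(\zeta)\eta$ turns $\dot\eta+B\eta=f$ into a system whose matrix has integrable skew part. By Lemma \ref{linear}, all its solutions are tame when $f$ is.

By Taylor's formula, $\delta=\xi-\zeta$ satisfies
$$\dot\delta+B\delta=-E(\zeta)+Q,\qquad\|Q\|_-=O(w^2).$$
Since $w\preceq\epsilon$, l'H\^opital's rule gives $\phi\preceq w^\dagger$. So $w^\theta$ is nonresonant unless $\nu_i/|w^\dagger|\to\theta$ for some $i$. Choose a nonresonant $w^\theta$ with $\frac32<\theta<2$. Lemma \ref{green}(a) gives $\eta$ with $\dot\eta+B\eta=Q$ and $\|\eta\|_+=O(w^\theta)$. Now $\delta-\eta$ solves the equation with tame right side $-E(\zeta)$. Hence $\xi-\eta$ is tame, and $w^{3/2}\in\I$.

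\emph{Step 2: there is $w_0\ge0$ in $\HH$, with $w_0=o(w)$ for all $w\in\I$, such that each $\zeta_w$ can be chosen with $\|E(\zeta_w)\|_-\preceq w_0$.}

Let $P$ be the compact semialgebraic set of symmetric $p\in G$ with $|p-1|\le\frac12$ in operator norm. Its elements have the form $e^\zeta$ with $\zeta\in\p$. Put $\mathcal E(p)=(\dot pp^{-1}+\Psi(p))_\p$, so that $\mathcal E(e^\zeta)=S(\zeta)E(\zeta)$. Both $\mathcal E$ and the squared norms are given by rational expressions over $\HH$. They therefore make sense over $\widehat\HH$.

Put $p_w=\exp\zeta_w$. For $w'\preceq w$ in $\I$ we have $\|p_w-p_{w'}\|_+\preceq w$. Apply (H4) to each coordinate in a tame $\|\cdot\|_+$-orthonormal basis of $\operatorname{End}V$. This gives a matrix $p_*$ over $\widehat\HH$ with $\|p_*-p_w\|_+\preceq w$ for all $w\in\I$. As $\widehat\HH$ is real closed, $P(\widehat\HH)$ has a point $\hat p$ nearest to $p_*$ in the norm $\|\cdot\|_+$. Then $\|\hat p-p_w\|_+\le2\|p_*-p_w\|_+\preceq w$ for all $w\in\I$.

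Lemma \ref{defect}, with $\zeta'=\xi$, gives $\|E(\zeta_w)\|_-\preceq w^{1/2}$. A second application, with $\zeta'=\zeta_w$, shows that every $p\in P(\HH)$ satisfies
$$\|p-p_w\|_+\preceq w\ \Longrightarrow\ \|\mathcal E(p)\|_-\preceq w^{1/4}.$$
By (H3), this implication also holds in $\widehat\HH$, and so it applies to $\hat p$. The two fields have the same value group, so there is $w_0\ge0$ in $\HH$ with $w_0\asymp\|\mathcal E(\hat p)\|_-$. By Step 1, $w_0=o(w)$ for all $w\in\I$.

Finally, for a fixed $w\in\I$, the system
$$p\in P,\qquad\|p-p_w\|_+\preceq w,\qquad\|\mathcal E(p)\|_-\preceq w_0$$
has the solution $\hat p$. By (H3) it has a tame solution $p$, and $\log p$ is the required choice of $\zeta_w$.

\emph{Step 3: $\xi$ is tame.} Put $\rho_i=\exp(-\int\phi_i)$. Call $i$ \emph{slow} if $\rho_i\in\I$, and \emph{fast} otherwise. Set
$$w=\epsilon\prod_{i\text{ slow}}\rho_i^2\in\I,\qquad w_*=\max\big(\{w_0\}\cup\{\rho_i^{1/2}:i\text{ fast}\}\big).$$
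By Steps 1 and 2, $w_*\notin\I$ and $w_*=o(w)$.

For slow $i$ we have $\nu_i+w^\dagger\le-\phi_i$. For fast $i$, the germ $\rho_i$ is smaller than every power of $w$. So $w^\dagger$ and $\phi$ are $o(\phi_i)$, and $\nu_i+w^\dagger\sim\phi_i$. Thus $w$ is nonresonant, with negative sign exactly at the slow indices.

Choose $\zeta_w$ as in Step 2. Then $\delta=\xi-\zeta_w$ satisfies $\|\delta\|_+=O(w)$ and
$$\dot\delta+B\delta=-E(\zeta_w),\qquad B=\int_0^1DF(\zeta_w+s\delta)\,ds,\qquad\|B-A\|\to0.$$
Suppose $w_*>0$. Then $w_*^\dagger\le w^\dagger$, and $-w_*^\dagger\le(\frac12+o(1))\phi_i$ for fast $i$. So $w_*$ is nonresonant with the same signature as $w$. Lemma \ref{green}(b) gives $\|\delta\|_+=O(w_*)$, contradicting $w_*\notin\I$.

Hence $w_*=0$. This means that $E(\zeta_w)=0$ and that every index is slow. By the uniqueness in Lemma \ref{green}(a), $\delta=0$.
\end{proof}

\section{Applications to Left-Invariant Metrics on Nilpotent Lie Groups}

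Whether a nilpotent Lie group admits a Ricci soliton metric depends only on the complexification of its Lie algebra \cite[Theorem 6.5]{J}. The same is true of the growth rates of the Ricci flow, whether or not a soliton exists.

\begin{thm}
Let $\langle\cdot,\cdot\rangle_s$ be a left-invariant Ricci flow on a nilpotent Lie group with Lie algebra $\mathfrak N$. There are a basis $X_1,\dots,X_d$ of $\mathfrak N$, an integer $r\ge0$ and real numbers $p_{ij}$ such that, as $s\to\infty$,
$$\langle X_i,X_k\rangle_s=(\delta_{ik}+o(1))\,\theta_i(s)\theta_k(s),\qquad\theta_i(s)=s^{p_{i0}}(\log s)^{p_{i1}}\cdots\ell_r(s)^{p_{ir}}.$$
Up to order, the functions $\theta_i$ depend only on $\mathfrak N\otimes\C$. If $\mathfrak N$ is an Einstein nilradical, no logarithms occur.
\end{thm}

\begin{proof}
The abelian case is trivial. Otherwise, identify $\mathfrak N$ and the initial metric with a bracket $v\neq0$ in $V=\wedge^2(\R^d)^*\otimes\R^d$, and let $G=GL_d\R$. With the inner products of \cite[Section 6]{J} we have $\tilde m(v)=4\operatorname{Ric}_v$; see \cite{Lau}. Hence the Ricci flow is
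$$\langle X,Y\rangle_s=\langle g(t)X,g(t)Y\rangle,\qquad g=g_{[v]},\qquad\frac{ds}{dt}=\frac4{|gv|^2}.$$

Since $\operatorname{tr}m=-1$, we have $\alpha:=2|\lambda_0|^2>0$. The proof of Theorem \ref{A} gives
$$\tfrac d{dt}\log|gv|^2=-2|m[gv]|^2=-\alpha+O(\chi_r).$$
So $s\sim Ce^{\alpha t}$ for some $C>0$. It follows that $t-\alpha^{-1}\log s$ converges, and so does $\ell_j(t)-\ell_{j+1}(s)$ for $j\ge1$.

Take a common orthonormal eigenbasis of the $\lambda_j$, apply $g_\infty^{-1}$, and rescale the vectors. Theorem \ref{A} gives the stated formula. The $p_{i0}$ are the eigenvalues of $-\lambda_0/\alpha$, and the $p_{ij}$ for $j\ge1$ are the corresponding eigenvalues of $-\lambda_j$.

Brackets with isomorphic complexifications lie in one $GL_d\C$-orbit, so they have the same type by Theorem \ref{C}. The orbit of an Einstein nilradical is distinguished by a theorem of Lauret (see \cite[Theorem 6.2]{J}). In that case $r=0$ by Theorem \ref{B}.
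\end{proof}

\end{document}
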